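\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\GS}{\mathfrak S}
\newcommand{\GW}{\mathfrak W}
\newcommand{\GU}{\mathfrak U}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\CD}{\mathcal D}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bn}{\mathbf n}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bs}{\mathbf s}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\bze}{\boldsymbol\zeta}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

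\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The Widom formula for Bose surfaces]
{On the Widom formula for harmonic lattices with a Bose surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Harmonic lattices, Bose surface, entanglement entropy,
Hankel-type operators, quasi-classical asymptotics}
\subjclass[2020]{Primary 47B35; Secondary 47B10, 81P42, 82B10}

\begin{abstract}
We prove the formula predicted by H.-H. Lai and K. Yang for the entanglement
entropy of a harmonic lattice whose frequency vanishes linearly on a
hypersurface. It follows from an asymptotic formula for the distribution of
the symplectic eigenvalues, which holds for Lipschitz regions in every
dimension $d\ge 2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $v(\bxi)=\sum_{\bx}V_{\bx}e^{-i\bx\cdot\bxi}$ be an even non-negative
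trigonometric polynomial on $\T^d=(\R/2\pi\Z)^d$, $d\ge2$, and let $m\ge0$.
The system of quantum oscillators with the Hamiltonian
\begin{equation*}
\frac12\sum_{\bx}\bigl(\mathsf p_{\bx}^2+m^2\mathsf q_{\bx}^2\bigr)
+\frac12\sum_{\bx,\by}V_{\bx-\by}\,\mathsf q_{\bx}\mathsf q_{\by}
\end{equation*}
is called a \textsl{harmonic lattice}. The oscillators occupy either the cube
$\{0,\dots,N-1\}^d$, with periodic or antiperiodic boundary conditions, or the
whole of $\Z^d$, in which case we write $N=\infty$. Let $\mu$ be the uniform
probability measure on the admissible momenta. For $N=\infty$ this is the
normalised Lebesgue measure. For finite $N$ it is carried by the points with
$e^{iN\xi_j}=1$ (periodic case) or $e^{iN\xi_j}=-1$ (antiperiodic case),
$j=1,\dots,d$. We denote
\[
\om=\sqrt{v+m^2},\qquad \om_0=\sqrt v,
\]
and assume that the \textsl{frequency} $\om$ has no zeros on $\supp\mu$.

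Fix a bounded open set $\Lambda\subset\R^d$, scaled and placed so that
$\overline\Lambda\subset(0,1)^d$, and put $A=L\Lambda\cap\Z^d$, where
$1\le L\le N$. The restriction $\varrho_A$ of the ground state to the
oscillators in $A$ is the Gaussian state in which positions and momenta have the
covariances $\frac12T(\om^{-1})$ and $\frac12T(\om)$. Here $T(f)$ is the
Toeplitz matrix
\[
T(f)_{\bx\by}=\int f(\bxi)e^{i(\bx-\by)\cdot\bxi}d\mu(\bxi),\qquad \bx,\by\in A.
\]
The square roots $\nu_j\ge1$ of the eigenvalues of $T(\om)T(\om^{-1})$ are
called the \textsl{symplectic eigenvalues}. If $\nu_j=\coth(\varepsilon_j/2)$,
then $\varrho_A$ is unitarily equivalent to a tensor product of density matrices
with the eigenvalues $(1-e^{-\varepsilon_j})e^{-n\varepsilon_j}$, $n=0,1,\dots$,
see e.g. \cite{AEPW}, \cite{BSW}. Thus the \textsl{R\'enyi entropy}
$S_\alpha=(1-\alpha)^{-1}\log\tr\varrho_A^\alpha$, $\alpha>0$, is given by
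\begin{equation}\label{renyi:eq}
S_\alpha=\sum_jh_\alpha(\nu_j),\qquad
h_\alpha\Bigl(\coth\frac\varepsilon2\Bigr)
=\frac{\log(1-e^{-\alpha\varepsilon})-\alpha\log(1-e^{-\varepsilon})}{\alpha-1}.
\end{equation}
The limit $\alpha\to1$ gives the von Neumann \textsl{entanglement entropy} $S_1$,
and $S_{1/2}$ is the logarithmic negativity.

When $\om$ is separated from zero, the entropy obeys the \textsl{area law}
$S_1=O(L^{d-1})$, see \cite{CEPD}. M. Cramer, J. Eisert and M.B. Plenio
\cite{CEP} showed that for a flat cut this law persists in the nearest neighbour
model, where $v$ has a single zero. Our subject is the case of a hypersurface of
zeros. By the \textsl{Bose surface} $\Sigma$ we mean the set of those zeros of $v$
near which $v=\epsilon^2$ with a smooth real function $\epsilon$ such that
$\nabla\epsilon\ne0$. The standard examples are
\begin{equation}\label{examples:eq}
v(\bxi)=\prod_{j=1}^d4\sin^2\frac{\xi_j}2
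\qquad\text{and}\qquad
v(\bxi)=\Bigl(\sum_{j=1}^d\sin^2\frac{\xi_j}2-E\Bigr)^2,\quad 0<E<d.
\end{equation}
For $d=2$ the first one describes the \textsl{exciton Bose liquid} of \cite{PBF}.

H.-H. Lai, K. Yang and N.E. Bonesteel \cite{LYB} argued that a Bose surface
produces an extra factor $\log L$. They split a strip into independent chains,
assigned to each chain the entropy predicted by conformal field theory, and
deduced bounds for rectangles from strong subadditivity. For a region with a
smooth boundary they left open even the failure of the area law. Earlier,
R.G. Unanyan and M. Fleischhauer \cite{UF} had used Toeplitz determinants to
obtain a logarithmic lower bound for gapless chains, and had noted that no
analogous tool was available in higher dimensions. To describe the expected
asymptotics, introduce the coefficient
\begin{equation}\label{w:eq}
\GW=\GW(\p\Lambda,\Sigma)=\frac1{(2\pi)^{d-1}}\int_{\p\Lambda}\int_\Sigma
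|\bn_{\p\Lambda}(\bx)\cdot\bn_\Sigma(\bxi)|\,dS_{\bxi}\,dS_{\bx},
\end{equation}
where $\bn_{\p\Lambda}$, $\bn_\Sigma$ are unit normals. For free \textsl{fermions}
with the Fermi surface $\Sigma$ the entropy behaves as
$\frac1{12}\GW L^{d-1}\log L$. D. Gioev and I. Klich \cite{GK} derived this from
a conjecture of H. Widom \cite{W82}, and a proof was given in \cite{Sob},
\cite{LSS1}. By a heuristic argument with flat patches of $\Sigma$, Lai and Yang
\cite{LY} predicted that for a Bose surface, and for a region of any shape, the
answer is twice as large:
\begin{equation}\label{ly:eq}
S_1=\frac16\,\GW\,L^{d-1}\log L+o(L^{d-1}\log L).
\end{equation}
Growth of this order serves as a numerical test for Bose liquids, see e.g.
\cite{Gr}, but to our knowledge \eqref{ly:eq} has not been proved. The fermionic
results do not apply: the product $T(\om)T(\om^{-1})$ is not a function of one
Toeplitz matrix, its norm is not uniformly bounded, and $\om_0^{-1}$ is not
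integrable. In this paper we prove \eqref{ly:eq} and find the limiting
distribution of the numbers $\nu_j$, see Theorem \ref{main:thm}.

We work with a self-adjoint operator of Hankel type. Let $\chi$ be the orthogonal
projection in $L^2(\mu)$ onto the span of the functions $e^{-i\bx\cdot\bxi}$,
$\bx\in A$. Its kernel is $\hat\chi_A(\bxi-\bet)$, where
$\hat\chi_A(\bze)=\sum_{\bx\in A}e^{-i\bx\cdot\bze}$. Put
\[
Q=\om^{1/2}\chi\,\om^{-1/2},\qquad K=i(Q-Q^*),
\]
so that $K$ has the kernel
\begin{equation}\label{kernel:eq}
K(\bxi,\bet)=i\,\frac{\om(\bxi)-\om(\bet)}{\sqrt{\om(\bxi)\om(\bet)}}\
\hat\chi_A(\bxi-\bet).
\end{equation}
As $Q^2=Q$, in the decomposition $\ran Q\oplus(\ran Q)^\perp$ we have
\[
Q=\begin{pmatrix}I&G^*\\0&0\end{pmatrix},\qquad
K=\begin{pmatrix}0&iG^*\\-iG&0\end{pmatrix},\qquad
QQ^*=\begin{pmatrix}I+G^*G&0\\0&0\end{pmatrix}
\]
with some operator $G$. The non-zero eigenvalues of
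$QQ^*=\om^{1/2}\chi\om^{-1}\chi\om^{1/2}$ are the numbers $\nu_j^2$. Consequently,
counting multiplicities,
\begin{equation}\label{spectrum:eq}
\text{the non-zero eigenvalues of $K$ are }\ \pm\sqrt{\nu_j^2-1},\quad \nu_j>1.
\end{equation}

For a compact operator $X$ we denote by $s_j(X)$ its singular values, by $n(s;X)$
the number of those exceeding $s>0$, and we set
$\|X\|_{\GS_q}^q=\sum_js_j(X)^q$. We use freely the inequalities
\begin{gather*}
n(s+s';X+Y)\le n(s;X)+n(s';Y),\qquad n(s;X)\le s^{-q}\|X\|_{\GS_q}^q,\\
\|X+Y\|_{\GS_q}^q\le\|X\|_{\GS_q}^q+\|Y\|_{\GS_q}^q\quad\text{if }0<q\le1,
\end{gather*}
see \cite{BS}, Chapter 11. For $\bze\in\T^d$, $|\bze|$ is the distance to the
origin. Positive constants $C,c$ may depend on $v$, $\Lambda$, and on fixed
exponents and test functions, but never on $L$, $N$, $m$.

\section{Main result}

\subsection{Conditions and main results}
We suppose that for some $\varkappa\ge0$ the Lebesgue measure of the sublevel sets
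of $\om_0$ satisfies
\begin{equation}\label{level:eq}
|\{\bxi\in\T^d:\om_0(\bxi)\le b\}|\le Cb\Bigl(\log\frac eb\Bigr)^\varkappa,
\qquad 0<b\le1.
\end{equation}
This excludes hypersurfaces of zeros of higher order, but it allows crossings and
conical points. The first symbol in \eqref{examples:eq} satisfies \eqref{level:eq}
with $\varkappa=d-1$. By the Morse lemma, the second one satisfies it with
$\varkappa=1$ for every $E$.

The large parameter is
\[
\ell=\min\{L,m^{-1}\}.
\]
The numbers $L$, $N$, $m$ may vary in any way such that $\ell\to\infty$ and, with
some fixed $\beta\ge0$,
\begin{equation}\label{sigma:eq}
\sigma:=\int\om^{-1}d\mu\le C(\log\ell)^\beta.
\end{equation}
The quantity $\sigma/2$ is the variance of a single oscillator; we comment on
\eqref{sigma:eq} in Remark \ref{sigma:rem}. For a function $g$ on $[1,\infty)$ put
\begin{equation*}
\GU(g)=\frac1{\pi^2}\int_1^\infty\frac{g(\nu)}{\nu^2-1}\,d\nu.
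\end{equation*}

\begin{thm}\label{main:thm}
Suppose that $\Lambda$ has a Lipschitz boundary, and that \eqref{level:eq} and
\eqref{sigma:eq} hold. Let $g$ be a continuous function on $[1,\infty)$ such that
$g(\nu)=O((\nu-1)^\gamma)$ as $\nu\to1$, with some $\gamma>0$, and
$g(\nu)=O(\log\nu)$ as $\nu\to\infty$. Then
\begin{equation}\label{main:eq}
\sum_jg(\nu_j)=\GU(g)\,\GW\,L^{d-1}\log\ell+o(L^{d-1}\log\ell)
\end{equation}
as $\ell\to\infty$. In particular, for every $\alpha>0$,
\begin{equation}\label{entropy:eq}
S_\alpha=\frac{1+\alpha}{12\alpha}\,\GW\,L^{d-1}\log\ell+o(L^{d-1}\log\ell).
\end{equation}
\end{thm}

For $\alpha=1$ and $m\le L^{-1}$ this is the Lai--Yang formula \eqref{ly:eq}.
The coefficient $\GW$ is finite by Lemma \ref{surface:lem} below, and it is positive
whenever $\Lambda$ and $\Sigma$ are non-empty. For instance, for the planar exciton
Bose liquid $\GW=\int_{\p\Lambda}(|n_1|+|n_2|)dS$. So a square of side $R$ has the
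entropy $(\frac23+o(1))R\log R$, and a disk of radius $R$ has the entropy
$(\frac43+o(1))R\log R$, provided that $m\le R^{-1}$ and \eqref{sigma:eq} holds.

\begin{rem}\label{sigma:rem}
If $m>0$ and $m\ge N^{-1}$, then summing \eqref{level_mu:eq} below over dyadic
values of $b$ we get $\sigma\le C(\log m^{-1})^{\varkappa+1}$ for small $m$. Hence
\eqref{sigma:eq} is automatic for
\[
m\ge\max\bigl\{N^{-1},\ e^{-(\log L)^C}\bigr\}.
\]
It also holds in the setting of \cite{LYB}, i.e. for the first symbol in
\eqref{examples:eq} with $m=0$, antiperiodic conditions and a fixed ratio $L/N$,
since then $\sigma\le C(\log N)^d$. Some restriction on $\sigma$ is unavoidable.
Indeed, if $N=\infty$, $\Sigma\ne\varnothing$ and $L$ is fixed, then
$\sum_j\nu_j^2\ge\tr T(\om_0)T(\om^{-1})\to\infty$ as $m\to0$, and so
$S_\alpha\to\infty$.
\end{rem}

\begin{rem}
In the course of the proof we obtain, for each $\lambda>1$,
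\[
\#\{j:\nu_j>\lambda\}=\frac{\coth^{-1}\lambda}{\pi^2}\,\GW\,L^{d-1}\log\ell
+o(L^{d-1}\log\ell).
\]
Thus the numbers $\varepsilon_j$ have asymptotically constant density. This agrees
with the equidistant levels found by I. Peschel and M.-C. Chung \cite{PC} for one
half of a harmonic chain. In the variable $t=\frac12(1-\lambda^{-2})^{1/2}$ the
coefficient reads $\pi^{-2}\cosh^{-1}\frac1{2t}$. The same function counts the
eigenvalues of a Hankel-type operator whose symbol has a unit jump, see
A.V. Sobolev \cite{SobH}, Remark 2.
\end{rem}

The logarithm in \eqref{main:eq} counts the frequency scales between $\ell^{-1}$ and
$1$, and the main step is to find the contribution of a single scale. For a real
function $\varphi\in C_0^\infty(0,\infty)$ and $0<a\le1$ set
\[
K_\varphi(a)=\varphi(\om/a)\,K\,\varphi(\om/a).
\]
Let $\CK_\varphi$ be the self-adjoint operator on $L^2(\R)$ with the smooth compactly
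supported kernel
\begin{equation}\label{model:eq}
\CK_\varphi(\lambda,t)=\frac{\varphi(|\lambda|)\varphi(|t|)}{2\pi\sqrt{|\lambda t|}}\
\frac{|\lambda|-|t|}{\lambda-t}.
\end{equation}

\begin{thm}\label{poly:thm}
Suppose that $\Lambda$ has a Lipschitz boundary and that \eqref{level:eq} holds.
Then for $p=1,2,\dots$,
\begin{equation}\label{poly:eq}
\tr K_\varphi(a)^{2p}=L^{d-1}\,\GW\,\tr\CK_\varphi^{2p}+o(L^{d-1})
\end{equation}
along any sequence of parameters $(L,N,m,a)$ such that $a\to0$ and $a\ell\to\infty$.
\end{thm}

From even powers we pass to continuous functions by polynomial approximation with a
Hilbert--Schmidt bound, as is done for Hankel-type operators in \cite{SobH}. This
works on one scale only, because the norm of $K$ is not uniformly bounded and the
blocks of $K$ connecting distant scales need not be small. The scales are separated
by means of Proposition \ref{blocks:prop}, which exploits the fact that these blocks
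are close to operators of rank $O(L^{d-1})$.

\section{Auxiliary estimates}

From now on $\Lambda$ is Lipschitz and \eqref{level:eq} is in force. Multiplying
$\om$ by a constant does not affect $K$ and changes $\log\ell$ by $O(1)$, so we
assume that $\om\le1$.

Let $\LL=(\Z/N\Z)^d$, or $\LL=\Z^d$ if $N=\infty$, and let $\mu_0$ be the Haar
probability measure on the dual group of $\LL$, viewed as a subgroup of $\T^d$. For
functions on $\LL$ we write
\[
\hat u(\bze)=\sum_{\bx\in\LL}u(\bx)e^{-i\bx\cdot\bze},\qquad
(\tau_{\bz}u)(\bx)=u(\bx+\bz),
\]
and $\|u\|_r$ stands for the $\ell^r(\LL)$-norm. For every $\bet\in\supp\mu$ the map
$W_{\bet}u=\hat u(\,\cdot-\bet)$ is unitary from $\ell^2(\LL)$ onto $L^2(\mu)$. It
identifies $\chi$ with multiplication by the characteristic function $\chi_A$, and
multiplication by $f$ with the Fourier multiplier $f(\bet+\bze)$.

The unit neighbourhood of $L\p\Lambda$ contains $O(L^{d-1})$ lattice points, whence
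\begin{equation}\label{shift:eq}
\|\tau_{\bz}\chi_A-\chi_A\|_1\le C|\bz|L^{d-1},\qquad\bz\in\Z^d.
\end{equation}
The left-hand side is the rank of $[\tau_{\bz},\chi_A]$. Since $W_{\bet}^*vW_{\bet}$
is a finite linear combination of shifts, we get
\begin{equation}\label{rank:eq}
\rank\,[v,\chi]\le CL^{d-1}.
\end{equation}

\begin{lem}\label{tail:lem}
Suppose that $u\in\ell^1(\LL)$, $\|u\|_\infty\le C$, and
$\|\tau_{\be_j}u-u\|_1\le CL^{d-1}$ for all coordinate vectors $\be_j$. Then for all
$\rho>0$,
\[
\int\min\{1,|\bze|/\rho\}^2\,|\hat u(\bze)|^2d\mu_0(\bze)\le CL^{d-1}\rho^{-1}.
\]
\end{lem}

\begin{proof}
By Parseval's identity,
$\int|e^{ik\zeta_j}-1|^2|\hat u|^2d\mu_0=\|\tau_{k\be_j}u-u\|_2^2\le CkL^{d-1}$.
Average over $k=1,\dots,n$ and sum over $j$. In view of the elementary bound
\[
\frac1n\sum_{k=1}^n|e^{ikt}-1|^2\ge c\min\{1,n|t|\}^2,\qquad|t|\le\pi,
\]
this gives $\int\min\{1,n|\bze|\}^2|\hat u|^2d\mu_0\le CnL^{d-1}$. For $\rho\le1$
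take $n=\lceil\rho^{-1}\rceil$. For $\rho>1$ take $n=1$ and use the boundedness of
$|\bze|$.
\end{proof}

The next two lemmas describe $v$ near its zeros. Let
$Z=\{\bxi:v(\bxi)=0\}\setminus\Sigma$. This set is compact.

\begin{lem}\label{surface:lem}
The surface $\Sigma$ has finite area, and $Z$ has zero $(d-1)$-dimensional
Hausdorff measure.
\end{lem}

\begin{proof}
By \eqref{level:eq}, $v\not\equiv0$. So on almost every circle parallel to $\be_j$
the number of zeros of $v$ is bounded in terms of its degree. By the area formula,
$\int_\Sigma|\bn_\Sigma\cdot\be_j|dS\le C$ for all $j$, which is the first claim.

Every zero has finite order, and hence lies on one of the analytic hypersurfaces
$\{f=0,\nabla f\ne0\}$, where $f$ is a partial derivative of $v$. Cover these
hypersurfaces by countably many analytic coordinate boxes, in which they take the
form $\{t=0\}$. In such a box $v=t^kv_1$, where $k\ge0$, and $v_1$ is analytic and is
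non-zero almost everywhere on $\{t=0\}$. Consider a point with $t=0$, $v_1\ne0$. If
$k=0$, it is not a zero of $v$. If $k\ge1$, then $k$ is even and $v_1>0$, as
$v\ge0$. Moreover, $|\{\om_0\le b\}|\ge cb^{2/k}$, so that $k=2$ by
\eqref{level:eq}, and the point belongs to $\Sigma$. In both cases it is not in $Z$.
\end{proof}

Introduce the bounded function $w=|\nabla^2v|^{1/2}+\om_0^{1/3}$.

\begin{lem}\label{w:lem}
For all $\bet,\bze\in\T^d$,
\begin{equation}\label{lip:eq}
|\om(\bet+\bze)-\om(\bet)|\le|\om_0(\bet+\bze)-\om_0(\bet)|
\le C\bigl(w(\bet)|\bze|+|\bze|^{3/2}\bigr).
\end{equation}
If $0<b\le1$, $b\ge N^{-1}$, and $D\subset\T^d$ is a ball of radius $\rho$, then
\begin{gather}
\mu\{\om_0\le b\}\le Cb\Bigl(\log\frac eb\Bigr)^\varkappa,\label{level_mu:eq}\\
\int_{D\cap\{\om_0\le b\}}w\,d\mu\le Cb\,\bigl(\rho^{d-1}+b^{1/4}\bigr).\label{w_int:eq}
\end{gather}
\end{lem}

\begin{proof}
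The first inequality in \eqref{lip:eq} is clear. For the second one we argue as in
the usual proof of Glaeser's inequality. Since $v\ge0$, Taylor's formula gives
$t|\nabla v|\le\om_0^2+t^2w^2+Ct^3$ for all $t>0$. Taking $t=\om_0/w$ and using
$w^3\ge\om_0$, we find that $|\nabla v|\le C\om_0w$; at the zeros of $v$ this is
trivial. Denote $\delta=|\om_0(\bet+\bze)-\om_0(\bet)|$ and
$r=w(\bet)|\bze|+|\bze|^{3/2}$. By Taylor's formula again,
\[
\delta\bigl(\delta+\om_0(\bet)\bigr)\le2|v(\bet+\bze)-v(\bet)|
\le Cr\bigl(r+\om_0(\bet)\bigr),
\]
and therefore $\delta\le Cr$.

Next we show that for all $b>0$,
\begin{equation}\label{hess:eq}
\int_{D\cap\{\om_0\le b\}}|\nabla^2v|^{1/2}d\bxi\le Cb\rho^{d-1}.
\end{equation}
We may assume that $\rho\le1$. It suffices to treat $|\p_{\be}^2v|^{1/2}$ for the
vectors $\be=\be_j$ and $\be=\be_j+\be_k$. On a chord $\bxi_0+t\be$ of $D$,
$|t|\le1$, the function $v$ is a trigonometric polynomial $f(t)$ of bounded degree
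$n$. So the set where $f\le b^2$ consists of a bounded number of intervals $\Delta$
and points. Markov's inequality, applied to the algebraic polynomial $(1+y^2)^nf$,
$y=\tan(t/2)$, gives $\max_\Delta|f'|\le C|\Delta|^{-1}\max_\Delta|f|$. Using it
twice we get $|f''|\le Cb^2|\Delta|^{-2}$ on $\Delta$, and hence
$\int_\Delta|f''|^{1/2}dt\le Cb$. Integration over the parallel chords yields
\eqref{hess:eq}.

For $N=\infty$ the bounds \eqref{level_mu:eq}, \eqref{w_int:eq} follow at once from
\eqref{level:eq} and \eqref{hess:eq}. For finite $N$ attach to each
$\bet\in\supp\mu$ the cell $\bet+[0,2\pi/N)^d$. If $\om_0(\bet)\le b$, then for $\bxi$
in this cell
\[
|\bxi-\bet|\le Cb,\qquad\om_0(\bxi)\le Cb,\qquad
w(\bet)\le|\nabla^2v(\bxi)|^{1/2}+Cb^{1/3}.
\]
It remains to use \eqref{level:eq} and \eqref{hess:eq} with $Cb$ and $\rho+Cb$ in
place of $b$ and $\rho$.
\end{proof}

For $0<a\le1$ and $\bet\in\supp\mu$ define
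\[
E_a(\bet)=\int\min\Bigl\{1,\frac{|\om(\bxi)-\om(\bet)|}a\Bigr\}^2
|\hat\chi_A(\bxi-\bet)|^2d\mu(\bxi).
\]
By \eqref{lip:eq} and Lemma \ref{tail:lem}, used with $\rho=a/w(\bet)$ and with
$\rho=a^{2/3}$, and by Parseval's identity,
\begin{equation}\label{column:eq}
aE_a(\bet)\le CL^{d-1}\bigl(w(\bet)+a^{1/3}\bigr),\qquad E_a(\bet)\le L^d.
\end{equation}
For $j=0,1,\dots$ let $P_j$ and $R_j$ be the operators of multiplication by the
characteristic functions of the sets $\{e^{-j-1}<\om\le e^{-j}\}$ and
$\{\om\le e^{-j}\}$ respectively. Only finitely many of them are non-zero. Put
$J=\lfloor\log\ell\rfloor+1$.

\begin{lem}\label{HS:lem}
We have
\begin{align}
\|P_jKP_k\|_{\GS_2}^2&\le CL^{d-1}(1+|j-k|)^\varkappa,&&0\le j,k<J,\label{hs1:eq}\\
\|P_jKR_j\|_{\GS_2}^2&\le C\sigma L^{d-1}\min\{1,e^{-j}L\},&&j\ge0.\label{hs2:eq}
\end{align}
\end{lem}

\begin{proof}
Let $a=e^{-j}$. It follows from \eqref{kernel:eq} that
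\[
\int_{a/e<\om(\bxi)\le a}|K(\bxi,\bet)|^2d\mu(\bxi)\le\frac{e\,aE_a(\bet)}{\om(\bet)}
\qquad\text{if }\om(\bet)\le a.
\]
Together with \eqref{column:eq} this gives \eqref{hs2:eq}. In \eqref{hs1:eq} we may
assume that $j\le k$. As $e^{-k}\ge\ell^{-1}\ge N^{-1}$, Lemma \ref{w:lem} applies
with $b=e^{-k}$ and $D=\T^d$, and
\[
\|P_jKP_k\|_{\GS_2}^2\le CL^{d-1}e^k\int_{\om_0\le e^{-k}}(w+e^{-j/3})\,d\mu
\le CL^{d-1}\bigl(1+e^{-j/3}(1+k)^\varkappa\bigr).
\]
Now use the inequality $1+k\le(1+j)(1+k-j)$.
\end{proof}

Summation of \eqref{hs1:eq} gives only $O(L^{d-1}J^{2+\varkappa})$. The correct order
is recovered in the classes $\GS_q$ with small $q$. Such quasi-norms were used for
oscillator systems in \cite{BSW}, and together with a multi-scale decomposition for
fermions in \cite{LSS2}. The next lemma is an instance of the familiar principle that
low displacement rank forces rapid decay of singular values, cf. \cite{BT}.

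\begin{lem}\label{rank:lem}
Let $a>0$, and let $\Pi$, $\Pi'$ be the operators of multiplication by the
characteristic functions of two sets on which $\om\ge a/3$ and $\om\le a$
respectively. Then for $0<q\le1$,
\[
\|\Pi K\Pi'\|_{\GS_q}^q\le C_qL^{d-1}
\bigl(L^{1-d}\|\Pi K\Pi'\|_{\GS_2}^2\bigr)^{q/2}.
\]
\end{lem}

\begin{proof}
Write $x=\om(\bxi)\ge a/3$, $y=\om(\bet)\le a$. The operator $B=[v,\chi]$ has the
kernel $(x^2-y^2)\hat\chi_A(\bxi-\bet)$, so
\[
K(\bxi,\bet)=\frac{iB(\bxi,\bet)}{\sqrt{xy}\,(x+y)}
=\sum_{n=0}^\infty\frac{iB(\bxi,\bet)}{\sqrt{xy}}\,\frac{(a-y)^n}{(x+a)^{n+1}}.
\]
The $n$th term is bounded in modulus by $(3/4)^n|K(\bxi,\bet)|$. By \eqref{rank:eq}
it defines an operator $X_n=\Pi X_n\Pi'$ of rank at most $CL^{d-1}$. By H\"older's
inequality,
\[
\|X_n\|_{\GS_q}^q\le(\rank X_n)^{1-q/2}\|X_n\|_{\GS_2}^q
\le(CL^{d-1})^{1-q/2}(3/4)^{nq}\|\Pi K\Pi'\|_{\GS_2}^q,
\]
and it remains to sum over $n$.
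\end{proof}

For $M=1,2,4,\dots$ we group the first $J$ scales into blocks of length $M$, and
keep the block-diagonal part of $K$:
\[
\Pi_{M,k}=\sum_{kM\le j<(k+1)M,\ j<J}P_j,\qquad
K^{(M)}=\sum_{k\ge0}\Pi_{M,k}K\Pi_{M,k}.
\]

\begin{prop}\label{blocks:prop}
Assume \eqref{sigma:eq}, and let $0<q\le(2+\varkappa+\beta)^{-1}$. Then
\begin{gather}
\|K-K^{(M)}\|_{\GS_q}^q\le C_qL^{d-1}\bigl(JM^{-1/2}+J^{1/2}\bigr),\label{off:eq}\\
\|K\|_{\GS_q}^q\le C_qL^{d-1}J,\label{total:eq}
\end{gather}
with constants independent of $M$.
\end{prop}

\begin{proof}
The difference $K^{(2M)}-K^{(M)}$ is the sum of the operators
$\Pi_{M,2k}K\Pi_{M,2k+1}$ and their adjoints, and at most $J/M$ values of $k$
contribute. By \eqref{hs1:eq}, the squared Hilbert--Schmidt norm of each of these
operators is at most $CL^{d-1}M^{2+\varkappa}$. Lemma \ref{rank:lem} with
$a=e^{-(2k+1)M}$ gives
\[
\|K^{(2M)}-K^{(M)}\|_{\GS_q}^q\le C_q\frac JM\,L^{d-1}M^{(2+\varkappa)q/2}
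\le C_qL^{d-1}JM^{-1/2}.
\]
For $M\ge J$ the operator $K^{(M)}$ equals $K'=(I-R_J)K(I-R_J)$. Summing a geometric
series, we obtain $\|K'-K^{(M)}\|_{\GS_q}^q\le C_qL^{d-1}JM^{-1/2}$ for all $M$.

If $m\ge L^{-1}$, then $\om\ge m>e^{-J}$, so that $R_J=0$ and $K=K'$. Otherwise
$L=\ell<e^J$, and we write
\[
K-K'=(I-R_J)KR_J+R_JK(I-R_J)+\sum_{j\ge J}\bigl(P_jKR_j+R_{j+1}KP_j\bigr).
\]
By \eqref{hs2:eq},
\[
\|(I-R_J)KR_J\|_{\GS_2}^2\le C\sigma JL^{d-1},\qquad
\|R_{j+1}KP_j\|_{\GS_2}^2\le\|P_jKR_j\|_{\GS_2}^2\le C\sigma e^{J-j}L^{d-1}.
\]
Lemma \ref{rank:lem} applies to each term or to its adjoint. In view of
\eqref{sigma:eq}, it gives
\[
\|K-K'\|_{\GS_q}^q\le C_qL^{d-1}(\sigma J)^{q/2}\le C_qL^{d-1}J^{1/2}.
\]
This proves \eqref{off:eq}. Finally, $\|P_jKP_j\|_{\GS_q}^q\le C_qL^{d-1}$ for $j<J$
by \eqref{hs1:eq} and Lemma \ref{rank:lem}. Hence \eqref{total:eq} follows from
\eqref{off:eq} with $M=1$.
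\end{proof}

\section{Proof of Theorem \ref{main:thm}}

\subsection{Polynomial functions on a single scale}
In this subsection all limits are taken along a sequence with $a\to0$,
$a\ell\to\infty$. In particular, $aL\to\infty$, $aN\to\infty$ and $m/a\to0$. Let
$\theta$ be the characteristic function of $(0,\infty)$, and let
\[
\mathcal I(\bc)=\int_{\p\Lambda}|\bn_{\p\Lambda}(\bx)\cdot\bc|\,dS_{\bx},\qquad\bc\in\R^d.
\]
As in the work of M. Kac \cite{Kac} and H. Widom \cite{W60} on smooth symbols, the
boundary of $\Lambda$ enters through the overlaps of its translates.

\begin{lem}\label{translates:lem}
Let $n\ge2$ be even, $\bc\in\R^d\setminus\{0\}$, and $r_k,r_k'\in\R$, $k=1,\dots,n$.
Suppose that $\by_k,\by_k'\in\Z^d$ satisfy $a\by_k\to r_k\bc$, $a\by'_k\to r'_k\bc$.
Then
\begin{multline*}
aL^{1-d}\sum_{\bx\in\LL}\prod_{k=1}^n\bigl(\chi_A(\bx+\by_k)-\chi_A(\bx+\by'_k)\bigr)\\
\longrightarrow\ \mathcal I(\bc)\int_\R\prod_{k=1}^n
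\bigl(\theta(r+r_k)-\theta(r+r'_k)\bigr)dr.
\end{multline*}
\end{lem}

\begin{proof}
The shifts are $o(L)$, and $A\subset[cL,L-cL]^d$, so we may sum over $\Z^d$ instead
of $\LL$. This sum is an integral over $\R^d$, with $A$ replaced by $A+[0,1)^d$. The
latter set differs from $L\Lambda$ by a set of measure $O(L^{d-1})$, and a shift by
$\by$ changes $L\Lambda$ by a set of measure $O(|\by|L^{d-1})$. After rescaling we see
that, up to $o(1)$, the left-hand side equals
\begin{equation}\label{rescaled:eq}
\frac1h\int_{\R^d}\prod_{k=1}^n
\bigl(\chi_\Lambda(\bx+hr_k\bc)-\chi_\Lambda(\bx+hr'_k\bc)\bigr)d\bx,
\qquad h=\frac1{aL}\to0.
\end{equation}
We use the slicing theorem for sets of finite perimeter, see \cite{AFP}, Section 3.11.
It states that for almost every $\by\perp\bc$ the intersection of $\Lambda$ with the
line $\by+\R\bc$ is, up to a null set, a finite union of intervals with disjoint
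closures, and that the number $\mathcal N(\by)$ of their endpoints satisfies
$|\bc|\int\mathcal N(\by)d\by=\mathcal I(\bc)$. Substitute $\bx=\by+hr\bc$,
$d\bx=h|\bc|\,dr\,d\by$, in \eqref{rescaled:eq}. The integral in $r$ is bounded by
$\mathcal N(\by)|r_1-r_1'|$. For fixed $\by$ and small $h$ the endpoints contribute
separately. Since $n$ is even, each of them, left or right, contributes the integral
in the statement. The lemma follows by dominated convergence.
\end{proof}

Fix $\varphi$ and $p$. The functions
$\phi_\pm(\lambda)=|\lambda|^{\pm1/2}\varphi(|\lambda|)$ are even and belong to
$C_0^\infty(\R)$. Write $\phi_\pm(\lambda)=\int\check\phi_\pm(s)e^{is\lambda}ds$ with
Schwartz functions $\check\phi_\pm$. We have
\begin{equation}\label{kphi:eq}
K_\varphi(a)=i\bigl(\phi_+(\om/a)\,\chi\,\phi_-(\om/a)
-\phi_-(\om/a)\,\chi\,\phi_+(\om/a)\bigr),
\end{equation}
so that $\|K_\varphi(a)\|\le C$. Let $k_{\bet}\in L^2(\mu)$ be the kernel of
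$K_\varphi(a)$ with the second argument fixed at $\bet\in\supp\mu$. Define
\[
\CD(\bet)=\|K_\varphi(a)^{p-1}k_{\bet}\|^2_{L^2(\mu)},\qquad
\Phi(t)=2\pi\|\CK_\varphi^{p-1}\CK_\varphi(\,\cdot\,,t)\|^2_{L^2(\R)}.
\]
The function $\Phi$ is continuous and compactly supported, and
\begin{equation}\label{densities:eq}
\tr K_\varphi(a)^{2p}=\int\CD\,d\mu,\qquad
\tr\CK_\varphi^{2p}=\frac1{2\pi}\int\Phi(t)\,dt.
\end{equation}

\begin{lem}\label{point:lem}
Let $v=\epsilon^2$ near $\bet_0\in\Sigma$, and let $\bc=\nabla\epsilon(\bet_0)$.
Suppose that the points $\bet\in\supp\mu$ satisfy $\bet\to\bet_0$ and
$\epsilon(\bet)/a\to t\in\R$. Then $aL^{1-d}\CD(\bet)\to\mathcal I(\bc)\Phi(t)$.
\end{lem}

\begin{proof}
\textsl{Step 1: approximation by shifts.} Let $F_\pm$ be the Fourier multipliers on
$\ell^2(\LL)$ with the symbols $f_\pm(\bze)=\phi_\pm(\om(\bet+\bze)/a)$. By
\eqref{kphi:eq},
\[
H:=W_{\bet}^*K_\varphi(a)W_{\bet}=i(F_+\chi_AF_--F_-\chi_AF_+),
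\]
and $\CD(\bet)=\|H^{p-1}u\|_2^2$, where
\[
u=W_{\bet}^*k_{\bet}=i\bigl(f_-(0)F_+-f_+(0)F_-\bigr)\chi_A .
\]
Let $\bz(s)\in\Z^d$ be the componentwise integer part of $s\bc/a$, and put
\[
\tilde F_\pm=\int\check\phi_\pm(s)e^{ist}\tau_{\bz(s)}\,ds,\qquad
\tilde H=i(\tilde F_+\chi_A\tilde F_--\tilde F_-\chi_A\tilde F_+).
\]
These operators are uniformly bounded in all spaces $\ell^r(\LL)$, $1\le r\le\infty$.
The symbols of $\tilde F_\pm$ are
$\tilde f_\pm(\bze)=\phi_\pm(t+\bc\cdot\bze/a)+O(|\bze|)$. On the other hand,
$\om(\bet+\bze)/a=|t+\bc\cdot\bze/a|+o(1)$ uniformly in $|\bze|\le Ra$ for any fixed
$R$. Hence
\begin{equation}\label{symbols:eq}
\sup_{|\bze|\le Ra}|f_\pm(\bze)-\tilde f_\pm(\bze)|\to0\qquad\text{for every }R>0.
\end{equation}
Explicitly, for any bounded function $y$ on $\LL$,
\begin{multline}\label{tildeh:eq}
(\tilde Hy)(\bx)=i\iint\check\phi_+(s)\check\phi_-(s')e^{it(s+s')}\\
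\times\bigl(\chi_A(\bx+\bz(s))-\chi_A(\bx+\bz(s'))\bigr)\,y(\bx+\bz(s)+\bz(s'))\,ds\,ds'.
\end{multline}
Let $u_k=\tilde H^k1$, $k\ge1$, where $1$ is the constant function. We claim that
\begin{equation}\label{approx:eq}
\|H^{p-1}u-u_p\|_2^2=o(L^{d-1}/a).
\end{equation}

First, $u_1=i(\tilde f_-(0)\tilde F_+-\tilde f_+(0)\tilde F_-)\chi_A$. All four symbols
are bounded and have Lipschitz constants $O(a^{-1})$. Therefore
$\hat u-\hat u_1=\Delta\hat\chi_A$, where $|\Delta(\bze)|\le C\min\{1,|\bze|/a\}$. By
\eqref{symbols:eq}, for any fixed $\delta,R>0$ we eventually have $|\Delta|\le\delta$
for $|\bze|\le Ra$, and then
\[
|\Delta(\bze)|\le C\delta\min\Bigl\{1,\frac{|\bze|}{\delta a}\Bigr\}
+C\min\Bigl\{1,\frac{|\bze|}{Ra}\Bigr\}.
\]
Lemma \ref{tail:lem} gives $\|u-u_1\|_2^2\le C(\delta+R^{-1})L^{d-1}/a$. Thus
$\|u-u_1\|_2^2=o(L^{d-1}/a)$.

Next, call a sequence of functions $y$ on $\LL$ \textsl{tame} if
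\[
\|y\|_\infty\le C,\qquad\|y\|_1\le CL^{d-1}/a,\qquad
\|\tau_{\be_j}y-y\|_1\le CL^{d-1},\quad j=1,\dots,d.
\]
By \eqref{shift:eq} and \eqref{tildeh:eq}, $u_1$ is tame. Tameness is preserved by
$\tilde F_\pm$ and by multiplication by $\chi_A$, so each $u_k$ is tame. For tame $y$,
splitting the Fourier integral at $|\bze|=Ra$ and using \eqref{symbols:eq} and Lemma
\ref{tail:lem}, we get
\[
\|(F_\pm-\tilde F_\pm)y\|_2^2\le\bigl(o(1)+CR^{-1}\bigr)L^{d-1}/a .
\]
As $R$ is arbitrary, the left-hand side is $o(L^{d-1}/a)$. The identity
\[
F_\pm\chi_AF_\mp-\tilde F_\pm\chi_A\tilde F_\mp
=F_\pm\chi_A(F_\mp-\tilde F_\mp)+(F_\pm-\tilde F_\pm)\chi_A\tilde F_\mp
\]
now shows that $\|(H-\tilde H)u_k\|_2^2=o(L^{d-1}/a)$. Since
\[
H^{p-1}u-u_p=H^{p-1}(u-u_1)+\sum_{k=1}^{p-1}H^{p-1-k}(H-\tilde H)u_k,
\]
this proves \eqref{approx:eq}.

\textsl{Step 2: comparison with the half-line.} Define an operator, bounded on
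$L^2(\R)$ and on $L^\infty(\R)$, by
\[
(\CM y)(r)=i\iint\check\phi_+(s)\check\phi_-(s')
\bigl(\theta(r+s)-\theta(r+s')\bigr)\,y(r+s+s')\,ds\,ds'.
\]
For $e_t(r)=e^{itr}$, $t\in\R$, the function $\CM e_t$ is bounded and integrable.
Integrating first in $r$, we find that
\[
\int e^{-i\lambda r}(\CM e_t)(r)\,dr
=\frac{\phi_+(\lambda)\phi_-(t)-\phi_-(\lambda)\phi_+(t)}{\lambda-t}
=2\pi\CK_\varphi(\lambda,t).
\]
Consequently the Fourier transform takes $\CM$ into $\CK_\varphi$, and
$\Phi(t)=\|\CM^pe_t\|_{L^2(\R)}^2$ by Plancherel's theorem.

For $\bs=(s_1,s_1',\dots,s_p,s_p')\in\R^{2p}$ put
\[
\Psi(\bs)=\prod_{k=1}^pi\check\phi_+(s_k)\check\phi_-(s_k')e^{it(s_k+s_k')},\qquad
r_k=s_k+\sum_{l<k}(s_l+s_l'),\qquad r'_k=r_k-s_k+s_k'.
\]
Define $\by_k,\by_k'$ in the same way as $r_k,r_k'$, with $\bz(s_l),\bz(s_l')$ in place
of $s_l,s_l'$. Then $a\by_k\to r_k\bc$, $a\by_k'\to r_k'\bc$, and iteration gives
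\begin{align*}
u_p(\bx)&=\int\Psi(\bs)\prod_{k=1}^p
\bigl(\chi_A(\bx+\by_k)-\chi_A(\bx+\by_k')\bigr)d\bs,\\
(\CM^pe_t)(r)&=e^{itr}\int\Psi(\bs)\prod_{k=1}^p
\bigl(\theta(r+r_k)-\theta(r+r_k')\bigr)d\bs.
\end{align*}
Thus $aL^{1-d}\|u_p\|_2^2$ is the integral over $\R^{4p}$, with the Schwartz weight
$\Psi\otimes\overline\Psi$, of the expressions considered in Lemma
\ref{translates:lem} with $n=2p$. By \eqref{shift:eq} they are bounded by
$Ca|\by_1-\by_1'|\le C(1+|s_1-s_1'|)$. By dominated convergence,
\[
aL^{1-d}\|u_p\|_2^2\to\mathcal I(\bc)\|\CM^pe_t\|^2_{L^2(\R)}=\mathcal I(\bc)\Phi(t).
\]
Together with \eqref{approx:eq} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly:thm}]
Let $\psi$ be a continuous function with compact support in an open set where
$v=\epsilon^2$, $\nabla\epsilon\ne0$. On $\supp\psi\cap\supp\mu$ the difference
\[
aL^{1-d}\CD(\bet)-\mathcal I(\nabla\epsilon(\bet))\,\Phi(\epsilon(\bet)/a)
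\]
vanishes unless $|\epsilon(\bet)|\le Ca$. It tends to zero uniformly: otherwise we
could pass to a subsequence along which $\bet$ and $\epsilon(\bet)/a$ converge, and
contradict Lemma \ref{point:lem}. Since $\nabla\epsilon\ne0$ and $aN\to\infty$, the set
$\supp\psi\cap\{|\epsilon|\le Ca\}$ has $\mu$-measure $O(a)$. Hence
\[
L^{1-d}\int\psi\,\CD\,d\mu
=\frac1a\int\psi\,\mathcal I(\nabla\epsilon)\,\Phi(\epsilon/a)\,d\mu+o(1).
\]
On the right we may replace $d\mu$ by $(2\pi)^{-d}d\bet$. Indeed, for finite $N$ the
integrand oscillates by $o(1)$ on each cell of side $2\pi/N$, and the cells meeting its
support have total measure $O(a)$. By the coarea formula and \eqref{densities:eq},
\begin{equation}\label{chart:eq}
L^{1-d}\int\psi\,\CD\,d\mu\ \longrightarrow\
\frac{\tr\CK_\varphi^{2p}}{(2\pi)^{d-1}}\int_\Sigma\psi\,\mathcal I(\bn_\Sigma)\,dS.
\end{equation}

It remains to treat the singular set. Given $\delta>0$, use Lemma \ref{surface:lem} to
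cover $Z$ by finitely many open balls $D_l$, centred on $Z$, whose radii satisfy
$\sum_l\rho_l^{d-1}<\delta$. By \eqref{kernel:eq} we have
$\CD(\bet)\le C\|k_{\bet}\|^2\le CE_a(\bet)$, and $\CD(\bet)=0$ unless
$\om_0(\bet)\le Ca$. So \eqref{column:eq}, \eqref{level_mu:eq} and \eqref{w_int:eq}
give
\begin{equation}\label{singular:eq}
L^{1-d}\sum_l\int_{D_l}\CD\,d\mu\le C\sum_l\bigl(\rho_l^{d-1}+a^{1/4}\bigr)
\le C\delta+o(1).
\end{equation}
The zeros of $v$ outside $\bigcup_lD_l$ form a compact subset of $\Sigma$. Choose a
function $\psi_\delta$, $0\le\psi_\delta\le1$, which equals $1$ near this subset and is
a finite sum of functions $\psi$ as above. For small $a$ the function
$(1-\psi_\delta)\CD$ vanishes outside $\bigcup_lD_l$, so its integral is estimated by
\eqref{singular:eq}, while \eqref{chart:eq} holds for $\psi_\delta$. As $\delta\to0$,
the functions $\psi_\delta$ tend to $1$ pointwise on $\Sigma$, which has finite area.
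In view of \eqref{w:eq} and \eqref{densities:eq}, we arrive at \eqref{poly:eq}.
\end{proof}

\subsection{The model operator}
We study $\CK_\varphi$ with the logarithmic change of variables that is customary for
the truncated Carleman operator, cf. \cite{Wilf}. On each of the quadrants
$\lambda,t>0$ and $\lambda,t<0$ the kernel \eqref{model:eq} has rank one. On the
quadrant $\lambda>0>t$ the unitary substitution $\lambda=e^x$, $t=-e^y$ transforms it
into
\[
\varphi(e^x)\,\Gamma(x-y)\,\varphi(e^y),\qquad\Gamma(x)=\frac1{2\pi}\tanh\frac x2,
\]
and the remaining quadrant gives the adjoint operator. Let $\Gamma_M$ be the operator
on $L^2(0,M)$ with the kernel $\Gamma(x-y)$. Suppose that $0\le\varphi\le1$, and that
$\varphi(e^x)$ equals $1$ on an interval of length $M'$ and vanishes outside an
interval of length $M''$. Multiplication by a contraction does not increase singular
values, so
\begin{equation}\label{sandwich:eq}
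2n(s;\Gamma_{M'})-2\le n(s;\CK_\varphi)\le2n(s;\Gamma_{M''})+2.
\end{equation}

\begin{lem}\label{gamma:lem}
For every $s>0$ we have $M^{-1}n(s;\Gamma_M)\to\pi^{-2}\sinh^{-1}(1/s)$ as
$M\to\infty$.
\end{lem}

\begin{proof}
Write $2\pi\Gamma(x)=\sgn x-k(x)$, where $k(x)=2(e^{|x|}+1)^{-1}\sgn x$. On $(-M,M)$
the function $\sgn x$ coincides with an $M$-antiperiodic function. Replace $k$ by the
antiperiodic function $k_M(x)=\sum_{l\in\Z}(-1)^lk(x+lM)$, and call the resulting
operator $\Gamma'_M$. For $M\ge1$ and $|x|<M$ we have $|k_M(x)-k(x)|\le Ce^{|x|-M}$,
whence
\[
\|\Gamma_M-\Gamma_M'\|_{\GS_2}^2\le C\int_{-M}^M(M-|x|)e^{2(|x|-M)}dx\le C.
\]
The operator $\Gamma'_M$ is diagonal in the orthogonal basis $e^{i\tau x}$,
$\tau\in\frac\pi M(2\Z+1)$, and its eigenvalues are
\[
\frac1{2\pi}\Bigl(\frac2{i\tau}+4i\int_0^\infty\frac{\sin\tau x}{e^x+1}\,dx\Bigr)
=\frac{-i}{\sinh\pi\tau},
\]
because the integral equals $\frac1{2\tau}-\frac\pi{2\sinh\pi\tau}$. Therefore
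$n(s;\Gamma'_M)=M\pi^{-2}\sinh^{-1}(1/s)+O(1)$. For $0<\delta<s$,
\[
n(s+\delta;\Gamma_M')-C\delta^{-2}\le n(s;\Gamma_M)\le n(s-\delta;\Gamma'_M)+C\delta^{-2}.
\]
Divide by $M$, let $M\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{main:thm}}
We show first that for every $s>0$,
\begin{equation}\label{count:eq}
\frac{n(s;K)}{L^{d-1}J}\ \longrightarrow\ \frac{2\GW}{\pi^2}\,\sinh^{-1}\frac1s,
\qquad\ell\to\infty.
\end{equation}

Let $f$ be an even continuous function vanishing near $0$. On a fixed interval
containing the spectra of $\CK_\varphi$ and of all $K_\varphi(a)$, for any $\delta>0$
there is an even polynomial $f_\delta$ such that $|f(t)-f_\delta(t)|\le\delta t^2$.
Apply \eqref{poly:eq} to $f_\delta$, and bound the error by \eqref{poly:eq} with $p=1$.
This shows that $L^{1-d}\tr f(K_\varphi(a))\to\GW\tr f(\CK_\varphi)$. Consequently, for
$0<s'<s$,
\begin{equation}\label{onescale:eq}
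\begin{aligned}
\liminf L^{1-d}n(s;K_\varphi(a))&\ge\GW\,n(s;\CK_\varphi),\\
\limsup L^{1-d}n(s;K_\varphi(a))&\le\GW\,n(s';\CK_\varphi).
\end{aligned}
\end{equation}
These bounds hold along every sequence with $a\to0$, $a\ell\to\infty$. Hence they are
uniform in the range $e^{\sqrt J-J}\le a\le e^{-\sqrt J}$ as $\ell\to\infty$.

Fix $M\in\{4,8,\dots\}$. Choose $\varphi_1,\varphi_2\in C_0^\infty(0,\infty)$ such that
\[
\chi_{[e^{1-M},e^{-1}]}\le\varphi_1\le\chi_{(e^{-M},1]}\le\varphi_2\le\chi_{[e^{-M-1},e]}.
\]
If $\sqrt J\le kM\le J-\sqrt J$ and $J\ge M^2$, then $\Pi_{M,k}$ is multiplication by
$\chi_{(e^{-M},1]}(\om/a)$, where $a=e^{-kM}$. Therefore
\[
n(s;K_{\varphi_1}(a))\le n(s;\Pi_{M,k}K\Pi_{M,k})\le n(s;K_{\varphi_2}(a)).
\]
There are $J/M+O(\sqrt J)$ such values of $k$. Each of the remaining $O(\sqrt J)$
blocks has, by \eqref{hs1:eq}, at most $Cs^{-2}M^{2+\varkappa}L^{d-1}$ singular values
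above $s$. The operator $K^{(M)}$ is the orthogonal sum of its blocks. Thus, fixing $q$
as in Proposition \ref{blocks:prop} and combining \eqref{off:eq}, \eqref{sandwich:eq}
and \eqref{onescale:eq}, we obtain for $0<\delta<s/2$:
\begin{align*}
\limsup_{\ell\to\infty}\frac{n(s;K)}{L^{d-1}J}
&\le\frac{2\GW}M\bigl(n(s-2\delta;\Gamma_{M+2})+1\bigr)+C_q\delta^{-q}M^{-1/2},\\
\liminf_{\ell\to\infty}\frac{n(s;K)}{L^{d-1}J}
&\ge\frac{2\GW}M\bigl(n(s+\delta;\Gamma_{M-2})-1\bigr)-C_q\delta^{-q}M^{-1/2}.
\end{align*}
Letting $M\to\infty$ with the help of Lemma \ref{gamma:lem}, and then $\delta\to0$, we
get \eqref{count:eq}.

It follows from \eqref{count:eq} that
\begin{equation}\label{f:eq}
\frac1{L^{d-1}J}\sum_jf(s_j(K))\ \longrightarrow\
\frac{2\GW}{\pi^2}\int_0^\infty f\Bigl(\frac1{\sinh x}\Bigr)dx
\end{equation}
for all continuous $f$ with compact support in $(0,\infty)$. Now let
$f(s)=g(\sqrt{1+s^2})$. Take $q<\gamma$ for which \eqref{total:eq} holds. By the
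assumptions on $g$, the function $s^{-q}f(s)$ tends to zero as $s\to0$ and as
$s\to\infty$. The singular values outside $[\delta,\delta^{-1}]$ contribute to the
left-hand side of \eqref{f:eq} at most
\[
C_q\sup\bigl\{s^{-q}|f(s)|:\ s>0,\ s\notin[\delta,\delta^{-1}]\bigr\},
\]
which tends to zero with $\delta$. The integral on the right-hand side converges
absolutely. Hence \eqref{f:eq} holds for this $f$ as well. By \eqref{spectrum:eq},
$\sum_jf(s_j(K))=2\sum_jg(\nu_j)$. The substitution $\nu=\coth x$ turns the right-hand
side of \eqref{f:eq} into $2\GW\,\GU(g)$. Since $J=\log\ell+O(1)$, this proves
\eqref{main:eq}.

The functions $h_\alpha$ from \eqref{renyi:eq} satisfy the assumptions of the theorem
with any $\gamma<\min\{\alpha,1\}$. Using the identity
$\int_0^\infty\log(1-e^{-\varepsilon})d\varepsilon=-\pi^2/6$, we find for $\alpha\ne1$
that
\[
\GU(h_\alpha)=\frac1{2\pi^2}\int_0^\infty h_\alpha\Bigl(\coth\frac\varepsilon2\Bigr)
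d\varepsilon=\frac1{12}\cdot\frac{\alpha-\alpha^{-1}}{\alpha-1}=\frac{1+\alpha}{12\alpha}.
\]
For $\alpha=1$ the integrand is
$\varepsilon(e^\varepsilon-1)^{-1}-\log(1-e^{-\varepsilon})$, and its integral equals
$\pi^2/3$. So $\GU(h_1)=\frac16$, and \eqref{entropy:eq} is proved. \qed

\end{document}
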